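\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\disc}{\mathbf B}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}

\title[Constant slope families and concavity]{Constant slope families and the concavity of crystalline periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

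\begin{abstract}
Bergdall bounded the size of a constant slope $p$-adic family of eigenforms in terms of the logarithmic derivative of $a_p$ and in terms of the slope. We give a short proof in which the theorem of Berger--Li--Zhu, and with it all integral $p$-adic Hodge theory, is replaced by a concavity argument. The proof works for every prime and gives a sharper bound that Bergdall obtained conditionally.
\end{abstract}

\maketitle

This note gives a simpler proof of the main theorem of \cite{Bergdall}. Let $f$ be a $p$-adic eigenform of weight $\kappa$ and finite slope $h=v_p(a_p(f))$, at which the eigencurve is \'etale over weight space. The number $\CS^k(f)$ measures, as a valuation in the weight variable $k$, how far a disc about $\kappa$ must be shrunk before it carries a family of constant slope through $f$. Bergdall's theorem consists of two inequalities. The first is
\begin{equation}\label{eqn:first}
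v_p(a_p(f))-v_p\Bigl(\frac{da_p}{dk}(\kappa)\Bigr)\le \CS^k(f).
\end{equation}
The second, for $p>3$ and $\kappa$ a limit of integer weights, is
\begin{equation}\label{eqn:second}
\lfloor m_p(h)\rfloor\le \CS^k(f),\qquad
m_p(h)=\log_p\max\Bigl(1,\frac{\lceil (p-3)h\rceil-1}{3(p-1)}\Bigr).
\end{equation}

The bound \eqref{eqn:first} is a Cauchy estimate, and we keep its original proof. The difficulty lies in \eqref{eqn:second}. We prove, for every prime $p$, every such $\kappa$ and every integer $t\ge0$, the stronger statement
\begin{equation}\label{eqn:ours}
h>3p^t+\frac1{p-1}\quad\Longrightarrow\quad t\le \CS^k(f).
\end{equation}

Bergdall's idea, which we follow, is that a large family must pass over three weights that are small compared with $ph$, and that the mod $p$ Galois representations in those weights cannot all agree. This requires knowing the reduction of a two-dimensional crystalline representation of weight $k$ and large slope. He quotes the theorem of Berger, Li and Zhu \cite{BLZ}, who treat slopes above $\lfloor\frac{k-2}{p-1}\rfloor$ by constructing families of Wach modules. Bergdall and Levin \cite{BL} later lowered the threshold to $\lfloor\frac{k-1}{p}\rfloor$, using Kisin modules and a descent algorithm. Arsovski \cite{Arsovski} reached $\lfloor\frac{k-1}{p+1}\rfloor+\lfloor\log_p(k-1)\rfloor$, for $p>3$ and $p+1\nmid k-1$, through the $p$-adic local Langlands correspondence. The slope bound $\lfloor\frac{k-1}{p+1}\rfloor$ suggested by Gouv\^ea's data \cite{Gouvea} was proved for lifts of sufficiently generic reducible representations by Liu, Truong, Xiao and Zhao \cite{LTXZ}, in their work on the ghost conjecture.

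We use none of these results, and we construct no lattice. Instead we look at a single period $x$ of the representation. It satisfies $\varphi x+b\varphi^{-1}x=ax$, where $X^2-aX+b$ is the Hecke polynomial, and its Gauss valuation $v_s(x)$ is a concave function of $s$. If $v_p(a)>\frac{k-1}{p+1}$, concavity at the three points $1/p$, $1$, $p$ shows that the two terms on the left have the same valuation. This forces $v_s(x)$ to have derivative $\frac{k-1}{p^2-1}$ on an interval, and that number is the exponent of a tame character of inertia. As a second economy, the Cauchy estimate behind \eqref{eqn:first} supplies all the congruences we need, so Galois representations enter only for three classical forms.

Reading tame inertia from valuations goes back to Serre's treatment of formal groups \cite[\S1]{Serre}. Gauss valuations and Newton polygons of periods are developed by Fargues and Fontaine \cite{FF}; see also \cite{Caruso}. The step that we believe to be new is Proposition \ref{prop:concavity}, together with its use in Theorem \ref{thm:local}.

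\subsection*{Organization}
Sections \ref{sec:cauchy} and \ref{sec:radii} give the definitions and prove \eqref{eqn:first}. Sections \ref{sec:periods} and \ref{sec:local} contain the local argument. Section \ref{sec:global} proves \eqref{eqn:ours} and \eqref{eqn:second}, and ends with some comparisons.

\subsection*{Notations}
Fix a prime $p$, a tame level $N$ prime to $p$, and an embedding $\overline\Q\subset\overline\Q_p$. We take $v_p(p)=1$, and $\log_p$ is the real logarithm to base $p$. Reductions and congruences in a valuation ring are modulo its maximal ideal. We write $G=\Gal(\overline\Q_p/\Q_p)$, $I$ for its inertia subgroup, and $\chi$ for the cyclotomic character.

\section{A Cauchy estimate}\label{sec:cauchy}

For $m\in\Q$, let $\disc(w_0,m)$ be the disc $v_p(w-w_0)\ge m$ over $\C_p$.

\begin{lemma}\label{lem:cauchy}
Let $F$ be analytic on $\disc(w_0,m)$, with $v_p(F(w))\ge c$ at every point. Then $v_p(F'(w_0))\ge c-m$, and $v_p(F(w)-F(w_0))>c$ whenever $v_p(w-w_0)>m$.
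\end{lemma}

\begin{proof}
Write $F=\sum c_i(w-w_0)^i$. The supremum norm equals the Gauss norm \cite[\S5.1.4]{BGR}, so $v_p(c_i)+im\ge c$ for all $i$. Both claims follow.
\end{proof}

\section{Constant slope radii and the first bound}\label{sec:radii}

We use the definitions of \cite[\S\S2--4]{Bergdall}. A weight is a continuous character $\kappa:\Z_p^\times\to\C_p^\times$, and an integer $k$ stands for $z\mapsto z^k$. Fix a generator $\gamma$ of $1+2p\Z_p$. Each component of weight space is an open unit disc with coordinate $w_\kappa=\kappa(\gamma)-1$. Integers $k,k'$ lie in the same component when they are congruent modulo $p-1$ (modulo $2$ if $p=2$), and
\begin{equation}\label{eqn:weights}
v_p(w_k-w_{k'})=v_p(2p)+v_p(k-k').
\end{equation}
For odd $p$, the weight $\kappa$ is a limit of integers exactly when $w_\kappa\in\Z_p$.

The eigencurve of tame level $N$ \cite{CM,Buzzard} parameterizes the finite slope overconvergent eigenforms of level $\Gamma_1(N)\cap\Gamma_0(p)$. The eigenvalues $a_p$ of $U_p$ and $a_\ell$ of $T_\ell$, for $\ell\nmid Np$, are analytic functions on it with integral values. Let $f$ be a point of weight $\kappa$ at which the weight map is \'etale. A \emph{family through $f$} is an irreducible component of an affinoid neighborhood of $f$ that maps isomorphically onto an affinoid subdomain of weight space, called its \emph{domain}. We regard $a_p$ and the $a_\ell$ as functions of $w$ on the domain. The family has \emph{constant slope} if $v_p(a_p)$ is constant.

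\begin{definition}
Let $\CS^w(f)$ be the infimum of the rational $m>0$ such that $\disc(w_\kappa,m)$ lies in the domain of a constant slope family through $f$. Put $\CS^k(f)=\max(0,\CS^w(f)-v_p(2p))$.
\end{definition}

\begin{theorem}[Bergdall]\label{thm:first}
We have $v_p(a_p(f))-v_p(a_p'(w_\kappa))\le\CS^w(f)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:cauchy} to $F=a_p$ with $c=v_p(a_p(f))$, and take the infimum over $m$.
\end{proof}

Since $v_p(dw/dk)=v_p(2p)$, this gives \eqref{eqn:first}. For a $p$-new cuspform one has $\mathscr L_f=-2a_p^{-1}\,da_p/dk$ \cite[Corollaire 0.7]{Colmez}, so \eqref{eqn:first} reads $v_p(2)-v_p(\mathscr L_f)\le\CS^k(f)$.

\section{Gauss valuations of periods}\label{sec:periods}

Let $R=\varprojlim_{z\mapsto z^p}\mathcal O_{\C_p}$ be the tilt of $\mathcal O_{\C_p}$. It contains its residue field $\overline\F_p$, and its valuation $v$ takes the value $1$ on $p^\flat=(p,p^{1/p},\dots)$. Put $\xi=p-[p^\flat]\in W(R)$. For real $s>0$, the formula
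\[
v_s\Bigl(\sum_{n\gg-\infty}p^n[y_n]\Bigr)=\min_n\bigl(n+s\,v(y_n)\bigr)
\]
defines a multiplicative valuation on $W(R)[1/p]$. The completion with respect to all the $v_s$ is the ring $B=\bigcap_n\varphi^n(B_{\crys}^+)$, often denoted $B^+$ or $\widetilde B^+_{\mathrm{rig}}$, on which $\varphi$ is bijective \cite[\S\S1.4, 1.10]{FF}. For $y\in B$ and $\sigma\in G$ we have
\begin{equation}\label{eqn:rules}
v_s(\sigma y)=v_s(y),\qquad v_s(\varphi y)=v_{ps}(y),\qquad v_s(\xi y)=\min(1,s)+v_s(y).
\end{equation}
The function $s\mapsto v_s(y)$ is a limit of minima of affine functions, so it is \emph{concave}. If $y\ne0$ it is finite somewhere, hence finite and continuous everywhere.

We need two standard facts about $B$.
\begin{enumerate}
\item[(B1)] \emph{$B\cap\Fil^rB_{\dR}=\xi^rB$ for $r\ge0$.} Indeed, $\theta:W(R)\to\mathcal O_{\C_p}$ is onto, has kernel $(\xi)$, and is continuous for $v_1$. So an element of $B$ killed by $\theta$ is a limit of elements of $\xi W(R)[1/p]$, and their quotients by $\xi$ converge by \eqref{eqn:rules}. Now induct on $r$, using that $\xi$ is a uniformizer of $B_{\dR}^+$.
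\item[(B2)] \emph{If $V$ is crystalline and $D=(B_{\crys}\otimes_{\Q_p}V)^G$ satisfies $\Fil^0D=D$, then $D\subset B\otimes_{\Q_p}V$.} Indeed, if $y\in B_{\crys}$ and $\varphi^ny\in\Fil^0B_{\dR}$ for all $n\ge0$, then $\varphi^2y\in B_{\crys}^+$ \cite[Th\'eor\`eme 5.3.7(i)]{Fontaine}. Hence $D=\varphi^{n+2}D\subset\varphi^n(B_{\crys}^+)\otimes V$ for all $n\geq 0$.
\end{enumerate}

To allow coefficients in a finite extension $E/\Q_p$, put $B_E=B\otimes_{\Q_p}E$, with $\varphi$ and $G$ acting on the first factor. Choose a $\Q_p$-basis $(e_i)$ of $E$ such that $v_p(\sum c_ie_i)=\min v_p(c_ie_i)$ for all $c_i\in\Q_p$, and set
\begin{equation}\label{eqn:coefficients}
v_s\Bigl(\sum_i y_i\otimes e_i\Bigr)=\min_i\bigl(v_s(y_i)+v_p(e_i)\bigr).
\end{equation}
The ultrametric inequality, concavity and \eqref{eqn:rules} carry over to $B_E$. For $a\in E^\times$, the choice of basis gives $v_s(ax)\ge v_p(a)+v_s(x)$, and applying this to $a^{-1}$ shows that equality holds.

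\begin{proposition}\label{prop:concavity}
Let $r\ge1$ be an integer, and let $a,b\in E$ satisfy $v_p(b)=r$ and $v_p(a)>\frac r{p+1}$. Suppose that $x\in\xi^rB_E$ is nonzero and
\begin{equation}\label{eqn:hecke}
\varphi x+b\varphi^{-1}x=ax.
\end{equation}
Then $s\mapsto v_s(x)$ is affine on $[1,p]$, with derivative $\lambda=\frac r{p^2-1}$.
\end{proposition}

\begin{proof}
Let $M(s)=v_s(x/\xi^r)$, a concave function. For $1/p<s<p$, \eqref{eqn:rules} gives
\[
v_s(\varphi x)=r+M(ps),\qquad v_s(b\varphi^{-1}x)=r+\frac{rs}p+M(s/p).
\]
Average these at $s=1$ with weights $\frac1{p+1}$ and $\frac p{p+1}$. The same average of $p$ and $1/p$ is $1$, so concavity gives
\[
\frac{v_1(\varphi x)+p\,v_1(b\varphi^{-1}x)}{p+1}\le\frac r{p+1}+r+M(1)<v_1(ax).
\]
Thus, for $s$ near $1$, one of the terms on the left of \eqref{eqn:hecke} has smaller valuation than their sum. The two terms therefore have equal valuation, that is, $M(ps)-M(s/p)=rs/p$.

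This says that the concave function $L(s)=M(s)-\lambda s$ satisfies $L(ps)=L(s/p)$ for $s$ near $1$. In particular $L(1/p)=L(p)$, so $L\ge L(p)$ on $[1/p,p]$ and $L\le L(p)$ outside it. For $s$ slightly larger than $1$ we get
\[
L(p)\le L(s/p)=L(ps)\le L(p).
\]
Hence $L$ takes the same value at the three points $1/p<s/p<p$, and so it is constant on $[1/p,p]$. Finally, $v_s(x)=r+M(s)$ for $s\ge1$.
\end{proof}

\section{Crystalline representations of large slope}\label{sec:local}

Choose $\pi\in R$ with $\pi^{p^2-1}=p^\flat$. For $\sigma\in I$, let $\omega_2(\sigma)$ be the reduction of $\sigma\pi/\pi$. This is a fundamental character of level two: it maps $I$ onto $\F_{p^2}^\times$, and $\omega_2^{p+1}$ is the reduction of $\chi$ \cite[\S\S1.3, 1.7, 1.8]{Serre}.

\begin{lemma}\label{lem:inertia}
Let $r\geq 1$ be an integer and $y\in B$. Suppose that $s\mapsto v_s(y)$ is affine with derivative $\lambda=\frac r{p^2-1}$ near $s_0$. If $\sigma\in I$ and $\zeta=\omega_2(\sigma)^r$, then
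\[
v_{s_0}(\sigma y-[\zeta]y)>v_{s_0}(y).
\]
\end{lemma}

\begin{proof}
Say $v_s(y)$ is affine on $[s_1,s_2]$, where $s_1<s_0<s_2$. Choose a finite sum $y'=\sum p^n[y_n]$ with $v_s(y-y')>v_s(y)$ at both endpoints. By concavity this inequality holds on the whole interval, so we may replace $y$ by $y'$.

Each line $s\mapsto n+s\,v(y_n)$ then lies on or above the line $v_s(y)$ over $[s_1,s_2]$. Terms whose line is strictly above it at $s_0$ may be ignored. For any other term the two lines coincide, so $v(y_n)=\lambda$ and $y_n$ is a unit times $\pi^r$. As $I$ acts trivially on the residue field, $\sigma y_n=\zeta uy_n$ with $v(u-1)>0$. Now
\[
\sigma[y_n]-[\zeta][y_n]=[\zeta y_n]([u]-1),
\]
and $v_{s_0}([u]-1)>0$ because $[u]-1\in[u-1]+pW(R)$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $V$ be a two-dimensional crystalline representation of $G$ over $E$. Suppose that the filtration on $D=(B_{\crys}\otimes_{\Q_p}V)^G$ jumps at $0$ and $r\ge1$, and that $\varphi$ has characteristic polynomial $X^2-aX+b$ on $D$, with $v_p(b)=r$ and $v_p(a)>\frac r{p+1}$. Then, for $\sigma\in I$, the characteristic polynomial $P$ of $\sigma^{-1}$ on $V$ reduces to
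\[
(X-\zeta)(X-\zeta^p),\qquad\text{where }\zeta=\omega_2(\sigma)^r.
\]
\end{theorem}

\begin{proof}
Take $0\ne\mathbf x\in\Fil^rD$. By (B1) and (B2), its coordinates in an $E$-basis of $V$ lie in $\xi^rB_E$. Let $x=\sum y_i\otimes e_i$ be a nonzero coordinate. It satisfies \eqref{eqn:hecke} by Cayley--Hamilton, so Proposition \ref{prop:concavity} applies. The finitely many closed sets on which a given $i$ attains the minimum in \eqref{eqn:coefficients} cover $[1,p]$, so one of them contains an interval. Hence some $y=y_i$ satisfies the hypothesis of Lemma \ref{lem:inertia} at some $s_0$.

Let $Q\in\Z_p[X]$ be the norm of $P$ from $E$ to $\Q_p$, so that $Q(\sigma^{-1})$ kills $V$. Since $\mathbf x$ is $G$-invariant, $(\sigma\otimes1)\mathbf x=(1\otimes\sigma^{-1})\mathbf x$, and therefore $Q(\sigma)y=0$. Write $Q(X)-Q([\zeta])=Q_1(X)(X-[\zeta])$ with $Q_1\in W(\overline\F_p)[X]$. As $\sigma$ fixes $W(\overline\F_p)$,
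\[
Q([\zeta])\,y=-Q_1(\sigma)(\sigma y-[\zeta]y).
\]
By Lemma \ref{lem:inertia}, the right side has valuation greater than $v_{s_0}(y)$. So $Q([\zeta])$ is not a unit of $W(\overline\F_p)$, and $\zeta$ is a root of the reduction of $Q$. Consequently one of its conjugates $\zeta,\zeta^p$ is a root of the reduction of $P$.

The crystalline character $\det V$ equals $\chi^{-r}$ on $I$. The product of the two reduced roots is thus $\zeta^{p+1}$, which determines the other root.
\end{proof}

\section{The bound in terms of the slope}\label{sec:global}

We use two classical theorems on modular forms.
\begin{enumerate}
\item[(M1)] An overconvergent eigenform of integer weight $k\ge2$ and slope less than $k-1$ is classical \cite[Theorem 6.1]{Coleman}.
\item[(M2)] A cuspidal eigenform $g$ of weight $k\ge2$, level $\Gamma_1(N)$ and character $\psi$ has a two-dimensional $p$-adic representation $V_g$ of $\Gal(\overline\Q/\Q)$. It is unramified at $\ell\nmid Np$, where geometric Frobenius has trace $a_\ell(g)$. At $p$ it is crystalline with filtration jumps $0$ and $k-1$, and $\varphi$ has characteristic polynomial $X^2-a_p(g)X+\psi(p)p^{k-1}$ \cite{Faltings,Scholl,Saito}.
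\end{enumerate}

\begin{proposition}\label{prop:three}
Let $t\ge0$ be an integer and $d=(p-1)p^t$. For $i=0,1,2$, let $f_i$ be an overconvergent eigenform of slope $h$ and integer weight $k_i=k_0+id$, where
\begin{equation}\label{eqn:window}
2h+2<k_i<(p+1)h+1.
\end{equation}
Then the three systems $(a_\ell(f_i))_{\ell\nmid Np}$ are not all congruent.
\end{proposition}

\begin{proof}
By \eqref{eqn:window} we have $0<h<(k_i-2)/2$, so $f_i$ is classical by (M1). It is not Eisenstein, which would give slope $0$ or $k_i-1$, nor $p$-new, which would give slope $(k_i-2)/2$. It is therefore a $p$-stabilization of a cuspidal eigenform $g_i$ of level $\Gamma_1(N)$. The roots of the Hecke polynomial of $g_i$ at $p$ have valuations $h<k_i-1-h$, so $v_p(a_p(g_i))=h>\frac{k_i-1}{p+1}$.

Choose $\sigma\in I$ such that $\eta=\omega_2(\sigma)$ has order $p^2-1$, and put $\zeta_i=\eta^{k_i-1}$. By (M2) and Theorem \ref{thm:local}, the characteristic polynomial of $\sigma^{-1}$ on $V_{g_i}$ reduces to $(X-\zeta_i)(X-\zeta_i^p)$. Since $\eta^d$ has order $p+1\ge3$, the three $\zeta_i$ are distinct, while the constant term $\zeta_i^{p+1}$ is independent of $i$. If the three systems were congruent, Chebotarev's theorem would make the reduced trace independent of $i$ too. A quadratic polynomial over a field would then have three roots.
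\end{proof}

\begin{theorem}\label{thm:main}
Let $p$ be any prime, and let $f$ be a point of the eigencurve of slope $h$ at which the weight map is \'etale. Assume that its weight $\kappa$ is a limit of integers. If $t\ge0$ is an integer and $h>3p^t+\frac1{p-1}$, then $t\le\CS^k(f)$.
\end{theorem}

\begin{proof}
Suppose that $\CS^k(f)<t$. Then $t\ge1$, and there is a constant slope family through $f$ over $\disc(w_\kappa,m)$ for some $m<t+v_p(2p)$. The open disc $v_p(w-w_\kappa)>m$ contains an integer weight. By \eqref{eqn:weights}, it contains the whole class of that integer modulo $d=(p-1)p^t$.

The interval \eqref{eqn:window} has length $(p-1)h-1>3d$, so it contains three consecutive members of this class. Let $f_0,f_1,f_2$ be the points of the family above them. Lemma \ref{lem:cauchy}, with $F=a_\ell$ and $c=0$, shows that $a_\ell(f_i)\equiv a_\ell(f)$ for all $i$ and all $\ell\nmid Np$. This contradicts Proposition \ref{prop:three}.
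\end{proof}

\begin{corollary}[Bergdall]
Let $p>3$, and let $f$ be a point of weight $\kappa$ and slope $h$ at which the weight map is \'etale. If $w_\kappa\in\Z_p$, then $\lfloor m_p(h)\rfloor\le\CS^k(f)$.
\end{corollary}

\begin{proof}
We may assume that $t=\lfloor m_p(h)\rfloor\ge1$. Then $3(p-1)p^t<(p-3)h$. In particular $h>1$, so $3(p-1)p^t+1<(p-1)h$ and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
The inequality in Theorem \ref{thm:main} is equivalent to $3(p-1)p^t\le\lceil(p-1)h\rceil-2$. So the theorem says that $\lfloor m_p^*(h)\rfloor\le\CS^k(f)$, in the notation of \cite[\S8]{Bergdall}. There, this bound is obtained for $p>3$ assuming a conjectural improvement of \cite{BLZ}.
\end{remark}

\begin{remark}
Bergdall also observes that a constant slope family, whatever the shape of its domain, must omit an integer weight in the relevant class modulo $(p-1)p^t$. This too follows from Proposition \ref{prop:three}, for $h$ and $t$ as in Theorem \ref{thm:main}. In place of Lemma \ref{lem:cauchy}, one uses the standard fact that the reduced eigensystem is constant on connected components of the eigencurve.
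\end{remark}

\begin{remark}
Theorem \ref{thm:local} concerns only inertia, and its threshold $\frac{k-1}{p+1}$ is not rounded down. It therefore does not contain the theorems of \cite{BLZ} or \cite{BL}, although its threshold is smaller than theirs for large $k$.
\end{remark}

\end{document}
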